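\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\CS}{\mathrm{CS}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Ru}{R_{\mathrm{uniform}}}
\newcommand{\Rm}{R_{\max}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Nlo}{\underline{N}}
\newcommand{\Nhi}{\overline{N}}
\newcommand{\CSlo}{\underline{\CS}}
\newcommand{\CShi}{\overline{\CS}}

\title{The Limits of Price Discrimination under Arbitrary Price Regulation}
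\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study market segmentations that lead an unconstrained monopolist to post only prices from a regulated set $F$. \citet*{msx} proved that the achievable pairs of consumer and producer surplus form a right triangle when there are finitely many values and $F$ is a feasible contiguous set of them. We remove both restrictions. For every value distribution with finite mean and every closed price set, we give an exact feasibility criterion and characterize the surplus region.

The region need not be a triangle, but three properties always hold. Every consumer-optimal segmentation leaves the seller exactly his uniform-pricing revenue. The least consumer surplus is attained at that same revenue. Some seller-optimal segmentation maximizes welfare. We also prove a converse: up to horizontal shifts, two regulated prices suffice to realize any pair of piecewise linear sides that satisfy our slope conditions strictly. For intervals, we recover the triangle and extend it to all distributions.

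The main tool is a description of all the distributions of transaction prices that segmentation can produce. Apart from one lower bound on revenue, the only constraints are packing inequalities, one for each interval of values.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}

A monopolist sells a good, produced at no cost, to a population of unit-demand buyers. If he cannot tell the buyers apart, he posts one price and earns the uniform-pricing revenue $\Ru$. If the population is divided into segments, he posts a revenue-maximizing price in each of them. The division therefore determines how much surplus is created and who receives it.

\paragraph{Information Intermediary.}
\citet*{bbm} considered an intermediary who knows every buyer's value and chooses the segments. They showed that she can reach every outcome in which consumer surplus is nonnegative, revenue is at least $\Ru$, and total surplus is at most the efficient level. These outcomes form a right triangle.

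\paragraph{Regulation via Price Sets.}
\citet*{msx} added the requirement that the seller's optimal price in each segment belong to a set $F$. In their \emph{passive intermediary} model the seller is free to post any price, so compliance has to come from the design of the segments. The set $F$ is \emph{feasible} if some segmentation complies. Their main theorem assumes a finite value set $V$ and a feasible contiguous subset $F\subseteq V$. It states that the achievable region is again a right triangle, with its base at revenue $\Ru$.

Contiguity excludes common restrictions. A platform may offer a short list of price tiers, or a discount band and a regular band. It may also limit the number of distinct prices without naming them. The following example shows that a single gap in $F$ can destroy the triangle.

\begin{example}\label{ex:intro}
Let the values $1,2,3$ have masses $(1,1,4)$, and let $F=\{1,3\}$. Uniform pricing at $3$ gives (consumer surplus, producer surplus) $=(0,12)$. Offering price $1$ to the segment $(1,0,0)$, $(1,1,0)$, or $(1,\frac13,\frac23)$, and price $3$ to everyone else, gives $(0,13)$, $(1,14)$, or $(\frac53,12)$, respectively. By Theorem~\ref{thm:main} below, the achievable region is the quadrilateral with these four vertices. The seller's best outcome is not the buyers' worst. The buyers' best outcome has welfare $41/3$, although welfare $15$ is achievable.
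\end{example}

\subsection{Overview of Results}

We allow any value distribution with finite mean and any closed price set $F$.

\paragraph{Feasibility.}
Record a segmentation by the quantity it sells at each price. We determine exactly which such records can occur (Theorem~\ref{thm:sales}). Among those that use only prices in $F$, one dominates all others: for every threshold, it sells the most at prices above that threshold. It is defined whether or not $F$ is feasible, and $F$ is feasible if and only if its revenue $\Rm$ is at least $\Ru$. For $n$ values, it is computed by a recursion with $O(n^2)$ arithmetic operations.

\paragraph{Producer-Consumer Surplus Region.}
Our main result describes the region by its left and right sides.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
For any market and any feasible $F$, the achievable revenues form the interval $[\Ru,\Rm]$. At revenue $y$, the achievable consumer surpluses form an interval $[L(y),U(y)]$, with explicit expressions for both ends. The function $L$ is convex and nondecreasing. The function $U$ is concave and strictly decreasing, and $y+U(y)$ is nondecreasing.
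\end{theorem}

When $F$ is an interval, a short argument turns this into the triangle of \citet{msx}, now for arbitrary distributions (Corollary~\ref{cor:triangle}). For general $F$ there is no further restriction on the slopes, in the following sense.

\begin{theorem}[Informal; see Theorem~\ref{thm:converse}]
Any piecewise linear $L$ and $U$ that satisfy the monotonicity conditions strictly, together with the convexity and concavity conditions, arise up to additive constants from a finite market with $|F|=2$.
\end{theorem}

\paragraph{Insights.}
First, consumer optimality does not depend on contiguity: the best segmentation for the buyers never concedes any extra revenue to the seller. Second, the worst outcome for the buyers is also attained at revenue $\Ru$. These two facts hold even for nonconvex rules such as ``at most $k$ prices'' or ``no price more than twice another'' (Corollary~\ref{cor:rules}). Third, the seller's optimum can always be chosen to maximize welfare.

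The characterization also yields exact constants for continuous markets. For values uniform on $[0,1]$, the lowest feasible price cap is $e^{-\pi/4}/\sqrt2\approx0.3224$. Under that cap, \emph{every} compliant segmentation is efficient and gives the buyers the largest surplus they could get without regulation (Proposition~\ref{prop:uniform}). \citet{msx} found the cap $33$ by simulation for values uniform on $\{1,\dots,99\}$.

\paragraph{Technical Contribution: Sales Measures.}
The constructions of \citet{bbm} and \citet{msx} remove equal-revenue segments from the market one at a time. We instead fix the quantity sold at each price and treat the assignment of buyers as a matching problem. Its Hall conditions reduce to one inequality per interval of values. These inequalities survive both reducing sales and taking suitable upper envelopes. Envelopes give the top and the right side of the region, and reducing sales gives the monotonicity of $L$ and $U$.

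\subsection{Additional Related Work}

\paragraph{Information Design and Persuasion.}
Market segmentation is an instance of Bayesian persuasion \citep{kg}. \citet{doval} ask which action distributions are consistent with a given prior and utility function. They give a support-function characterization, with closed forms for several classes of utilities. Our Theorem~\ref{thm:sales} is of the same kind, but concerns completed sales rather than posted prices. \citet{dkq} study welfare maximization in the pricing model with a bounded number of signals.

\paragraph{Price Discrimination.}
With finitely many values, optimal segmentations can be found by linear programming \citep{cdhw}, which does not by itself reveal the shape of the region. Working-paper versions of \citet{bbm} also examine how far prices and quantities can move. \citet{tv} characterize the price and quantity data that segmentation can rationalize when aggregate demand is \emph{unknown}; the revenue condition of Theorem~\ref{thm:sales} is one of their conditions. We fix aggregate demand, which is the source of the interval inequalities. \citet{dltz} obtain non-triangular regions for a different reason, a privately known production cost, and describe them by a flow polytope.

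\paragraph{Price Regulation.}
The closest work is \citet{msx}, and we know of no earlier characterization for non-contiguous price sets. We use two of their ideas: processing prices from highest to lowest, and offering an unserved buyer her own value as a price. They also analyze an active intermediary who can forbid prices, a model that we do not treat. Our matching step rests on the theorem of \citet{strassen}. The idea that filling all required positions and placing all buyers can be checked separately is inspired by \citet{md}.

\subsection{Roadmap}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states the results and outlines the analysis. Appendix~\ref{app:proofs} proves the characterization. Appendix~\ref{app:more} proves the converse and solves the uniform market.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information Intermediary Model}

All measures are Borel, and $|\nu|$ is the total mass of $\nu$. A \emph{market} is a finite nonzero measure $\mu$ on $(0,\infty)$ with $\int v\,d\mu<\infty$. Its demand is $G(v)=\mu[v,\infty)$, and $\Ru=\sup_{v>0}vG(v)$.

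\begin{definition}[Market Scheme]
A \emph{market scheme} is a measure $\pi$ on pairs $(v,p)\in(0,\infty)^2$ whose $v$-marginal is $\mu$. Here $p$ is the price offered to a buyer of value $v$, who purchases if $v\ge p$. The \emph{sales measure} $q$ and the \emph{served measure} $s$ of $\pi$ are
\[
q(B)=\pi(v\ge p,\ p\in B),\qquad s(B)=\pi(v\ge p,\ v\in B).
\]
The scheme is \emph{obedient} if, for every Borel set $B$ and every $w>0$,
\begin{equation}\label{eq:obey}
w\cdot\pi(v\ge w,\ p\in B)\le\int_B p\,q(dp).
\end{equation}
\end{definition}

Obedience says that the seller cannot gain by switching the segments with prices in $B$ to the price $w$. We write $Q(v)=q[v,\infty)$ and $S(v)=s[v,\infty)$, and call these functions \emph{tails}. Decorations on $q$ carry over to $Q$. Producer surplus, consumer surplus and social welfare are
\[
\PS=R(q):=\int p\,q(dp)=\int_0^\infty Q,\qquad \CS=\int_0^\infty(S-Q),\qquad \SW=\CS+\PS .
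\]

\subsection{Passive Intermediary Model}

A \emph{price set} is a nonempty, relatively closed subset $F$ of $(0,\infty)$.

\begin{definition}[$F$-valid Market Scheme]
A scheme is \emph{$F$-valid} if it is obedient and $p\in F$ almost everywhere. The set $F$ is \emph{feasible} if an $F$-valid scheme exists. The \emph{achievable region} is the set of pairs $(\CS,\PS)$ of $F$-valid schemes.
\end{definition}

By \eqref{eq:obey}, $q(B)=0$ implies $\pi(p\in B)=0$. Hence an obedient scheme is $F$-valid exactly when $q$ is concentrated on $F$. All constraints are linear in $\pi$, so the achievable region is convex.

If $\mu$ is concentrated on a finite set $V\supseteq F$, this is the model of \citet{msx} without the contiguity assumption. Indeed, merging segments with the same price preserves its optimality, and a deviation to a price outside $V$ is never better than the best deviation inside $V$.

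\section{Market Schemes for Arbitrary Price Sets}\label{sec:main}

\subsection{Main Theorem and Overview}

For a finite measure $q$ on $(0,\infty)$ and $0<a\le b<\infty$, define
\begin{align*}
D_q(a,b)&=\int_{[a,b)}\Big(1-\frac pb\Big)\,q(dp), & \Delta_q(a,b)&=\mu[a,b)-D_q(a,b),\\
K_q(b)&=\int\min\Big\{1,\frac pb\Big\}\,q(dp), & E_q(b)&=\int\Big(\frac pb-1\Big)^+q(dp).
\end{align*}
Note that $K_q(b)+E_q(b)=R(q)/b$. We say that $q$ satisfies the \emph{capacity condition} if
\begin{equation}\label{eq:cap}
D_q(a,b)\le\mu[a,b)\qquad\text{for all }0<a<b<\infty.\tag{Cap}
\end{equation}
Let $\cP_F$ be the set of finite measures on $F$ that satisfy \eqref{eq:cap}. It is convex, and it contains every measure $q'\le q$ whenever it contains $q$. The characterization uses the following objects.

\begin{itemize}
\item \textbf{Greatest sales.} The set $\cP_F$ has a member $q^*$ whose tail is pointwise greatest (Proposition~\ref{prop:top}). Let $\Rm=R(q^*)$.
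\item \textbf{Best sales at a given revenue.} Among the members of $\cP_F$ with revenue $y\in[0,\Rm]$, one member $q^y$ has pointwise greatest $K_q$ (Proposition~\ref{prop:right}).
\item \textbf{Extreme allocations.} Given $q$, the least and the greatest possible mass of unserved buyers with value at least $v$ will turn out to be
\[
\Nlo_q(v)=\sup_{b\ge v}\big(G(b)-K_q(b)\big)^+,\qquad
\Nhi_q(v)=\inf_{0<a\le v,\ b\ge a}\big(\Delta_q(a,b)+E_q(b)\big).
\]
The corresponding consumer surpluses are
\[
\CShi(q)=\int_0^\infty(G-Q-\Nlo_q),\qquad \CSlo(q)=\int_0^\infty(G-Q-\Nhi_q).
\]
\end{itemize}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\mu$ be any market and $F$ any price set. Then $F$ is feasible if and only if $\Rm\ge\Ru$. In that case the achievable region is exactly
\[
\big\{(x,y):\ \Ru\le y\le\Rm,\ \ L(y)\le x\le U(y)\big\},
\]
where $L(y)=\min\{\CSlo(q):q\in\cP_F,\ R(q)=y\}$ and $U(y)=\CShi(q^y)$. Both functions are continuous, and:
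\begin{enumerate}
\item $L$ is convex and nondecreasing;
\item $U$ is concave and strictly decreasing;
\item $y+U(y)$ is nondecreasing.
\end{enumerate}
\end{theorem}

Thus consumer surplus is minimized at $(L(\Ru),\Ru)$ and is maximized only at $(U(\Ru),\Ru)$. Producer surplus and welfare are both maximized at $(U(\Rm),\Rm)$. The next statement contains the main theorem of \citet{msx} as its finite case.

\begin{corollary}[Contiguous Price Sets]\label{cor:triangle}
Let $F$ be feasible, and suppose that $\mu([\inf F,\sup F]\setminus F)=0$. Put $\SW^{\max}=\int_{v\ge\inf F}v\,d\mu$. Then the achievable region is the right triangle
\[
x+y\le\SW^{\max},\qquad x\ge\SW^{\max}-\Rm,\qquad y\ge\Ru .
\]
\end{corollary}

For every non-contiguous subset of a finite value set, some market violates this conclusion (Proposition~\ref{prop:gap}). More strongly, the slopes of the two sides can be prescribed independently.

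\begin{theorem}[Converse]\label{thm:converse}
Let $h>0$, and let $\hat L,\hat U:[0,h]\to\mathbb R$ be continuous and piecewise linear with finitely many pieces. Suppose that $\hat L$ is convex with positive slopes and that $\hat U$ is concave with slopes in $(-1,0)$. Then there are a finitely supported market and a feasible set $F$ of two values in its support such that $\Rm=\Ru+h$ and both
\[
L(\Ru+z)-\hat L(z)\qquad\text{and}\qquad U(\Ru+z)-\hat U(z)
\]
are constant on $[0,h]$.
\end{theorem}

\subsection{Outline of Analysis}

\subsubsection{Implementable Sales}

Suppose that the seller sells one unit at price $p$ and does not prefer a higher price $b$. Then at most $p/b$ of those purchasers have value at least $b$, so at least $1-p/b$ of them have value in $[p,b)$. Summing over $p\in[a,b)$ shows that \eqref{eq:cap} is necessary. Together with the obvious revenue bound, it is also sufficient.

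\begin{theorem}\label{thm:sales}
A finite measure $q$ is the sales measure of an obedient scheme if and only if it satisfies \eqref{eq:cap} and $R(q)\ge\Ru$. In that case, every obedient scheme with sales $q$ satisfies $\Nlo_q\le G-S\le\Nhi_q$, and each of the two bounds is attained by one such scheme at all $v$ simultaneously. The achievable consumer surpluses with sales $q$ therefore form the interval $[\CSlo(q),\CShi(q)]$.
\end{theorem}

\subsubsection{Producer-Surplus-Maximizing Market Scheme}

For a market on $V=\{v_1<\dots<v_n\}\supseteq F$, put $v_{n+1}=\infty$ and $v_i/\infty=0$. For $i=n,n-1,\dots,1$, set $q_i=0$ if $v_i\notin F$, and otherwise set
\begin{equation}\label{eq:rec}
q_i=\min_{i<j\le n+1}\ \frac{\mu[v_i,v_j)-\sum_{i<k<j}(1-v_k/v_j)\,q_k}{1-v_i/v_j}.
\end{equation}
With running sums of $q_k$ and $v_kq_k$, this takes $O(n^2)$ arithmetic operations.

\begin{proposition}\label{prop:top}
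For every market and price set, some $q^*\in\cP_F$ satisfies $Q^*\ge Q$ for all $q\in\cP_F$. In the finite case, $q^*$ is the output of \eqref{eq:rec}.
\end{proposition}

\subsubsection{Consumer-Surplus-Maximizing Market Scheme}

The same recursion produces the entire right side of the region. To run it with \emph{cap} $c\in F$ and \emph{quota} $\theta\ge0$, replace $F$ by $F\cap(0,c]$, and replace the quantity computed at $c$ by its minimum with $\theta$ before continuing downward.

\begin{proposition}\label{prop:right}
For every $y\in[0,\Rm]$ there is a unique $q^y\in\cP_F$ with revenue $y$ such that $K_{q^y}\ge K_q$ for all $q\in\cP_F$ with revenue $y$. In the finite case, some cap and quota make the output of \eqref{eq:rec} have revenue $y$, and any such output equals $q^y$.
\end{proposition}

In a finite market, the buyers' optimum is therefore obtained by computing the \emph{seller's} optimum and tightening the cap and quota until his revenue falls to $\Ru$.

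\begin{example}
The running example of \citet{msx} has values $1,2,3,6$, masses $0.36$, $0.20$, $0.18$, $0.26$, and $F=\{2,3\}$. Here $\Ru=1.56$ and $\SW^{\max}=2.50$. The recursion sells $0.36$ at price $3$ and $0.28$ at price $2$, so $\Rm=1.64$ and the least consumer surplus is $0.86$. With quota $0.28$ at price $3$, it sells $0.36$ at price $2$, and revenue is $1.56$. These are the seller-optimal and buyer-optimal sales that they construct.
\end{example}

\subsubsection{Social-Welfare-Minimizing Market Scheme}

The monotonicity of both sides comes from truncating sales. Deleting the cheapest sales never raises $\CSlo$, and deleting the most expensive sales strictly raises $\CShi$. In particular, a scheme with the least consumer surplus can be brought down to revenue $\Ru$, where it also minimizes welfare.

\begin{theorem}\label{thm:trunc}
Let $q$ be the sales measure of an obedient scheme, and let $\Ru\le y<R(q)$. There are sales measures $q',q''\le q$ of obedient schemes such that $R(q')=R(q'')=y$ and
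\[
\CSlo(q')\le\CSlo(q),\qquad \CShi(q'')>\CShi(q).
\]
\end{theorem}

Since this operation only reduces sales, it applies to rules that are not given by a fixed price set.

\begin{corollary}\label{cor:rules}
Let $\mathcal Q$ be a family of measures such that $q'\le q\in\mathcal Q$ implies $q'\in\mathcal Q$. Call an obedient scheme compliant if its sales measure lies in $\mathcal Q$. If a compliant scheme achieves $(x,y)$, then so does one for each $(x,y')$ with $\Ru\le y'\le y$. Every scheme that maximizes consumer surplus among compliant schemes has revenue $\Ru$.
\end{corollary}

Such families include bounds on the number of prices, on their spread or ratio, and on the quantity sold at each price.

\section{Conclusions}

We have characterized feasibility and the surplus region of the passive intermediary model for all price sets and all value distributions with finite mean. Contiguity is what makes the region a triangle, but it is not needed to hold the seller to his uniform-pricing revenue. Two refinements remain open. For non-contiguous $F$, the left side $L$ is the value of an explicit convex program, and we do not have a greedy rule for it. The converse prescribes the slopes of both sides, but not the horizontal distance between them.

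\clearpage
\appendix

\section{Proofs of the Characterization}\label{app:proofs}

\paragraph{Additional Preliminaries.}
By Fubini's theorem,
\begin{equation}\label{eq:tails}
bD_q(a,b)=(b-a)Q(a)-\int_a^bQ,\qquad bK_q(b)=\int_0^bQ,\qquad bE_q(b)=\int_b^\infty Q.
\end{equation}
Also $D_q(a,b)\to Q(a)$ as $b\to\infty$, and $D_q(a,b)\to|q|-K_q(b)$ as $a\to0$. Hence \eqref{eq:cap} implies
\begin{equation}\label{eq:limits}
Q\le G,\qquad G-K_q\le|\mu|-|q|.
\end{equation}
In particular, $|q|\le|\mu|$ and $R(q)<\infty$.

We use the following form of \citet[Theorem~11]{strassen}. It is usually stated with open or closed test sets; compact sets suffice by inner regularity.

\begin{theorem}[Strassen]\label{thm:strassen}
Let $\alpha$ and $\beta$ be finite measures of equal mass on Polish spaces $X$ and $Y$, and let $\Gamma\subseteq X\times Y$ be closed. Write $\Gamma(A)=\{y:(x,y)\in\Gamma\text{ for some }x\in A\}$. If $\alpha(A)\le\beta(\Gamma(A))$ for every compact $A\subseteq X$, then some measure concentrated on $\Gamma$ has marginals $\alpha$ and $\beta$.
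\end{theorem}

\subsection{Implementable Sales}

\paragraph{Proof Sketch of Theorem~\ref{thm:sales}.}
We first characterize the pairs $(q,s)$ that obedient schemes can produce. We then fix $q$ and show that $\Nlo_q$ and $\Nhi_q$ give the two extreme choices of $s$.

\subsubsection{Proof of Theorem~\ref{thm:sales}: Matching Buyers to Prices}

\begin{lemma}\label{lem:pairs}
Finite measures $q$ and $s$ are the sales and served measures of an obedient scheme if and only if
\begin{enumerate}
\item[(I1)] $s\le\mu$ and $|s|=|q|$;
\item[(I2)] $s[a,b)\ge D_q(a,b)$ for all $0<a<b<\infty$;
\item[(I3)] $G(v)-S(v)\le E_q(v)$ for all $v>0$.
\end{enumerate}
These conditions imply $Q\le S\le K_q$.
\end{lemma}

\begin{proof}
The last claim follows by letting $b\to\infty$ or $a\to0$ in (I2).

\emph{Necessity.} Condition (I1) is immediate. Apply \eqref{eq:obey} with $B=[a,b)$ and $w=b$. Among the purchasers at prices in $[a,b)$, a mass of at most $\int_{[a,b)}(p/b)\,dq$ has value at least $b$. The others have values in $[a,b)$, which gives (I2).

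An unserved buyer with value at least $w$ faces a price above $w$. So \eqref{eq:obey} with $B=(w,\infty)$ gives
\[
G(w)-S(w)+q(w,\infty)=\pi(v\ge w,\ p>w)\le\int_{(w,\infty)}\frac pw\,q(dp),
\]
which is (I3).

\emph{Sufficiency.} Call a pair $(p,t)\in(0,\infty)^2$ a \emph{slot}. We will fill it with a buyer of value at most $t$, who is offered the price $p$. Put the measure $\sigma(dp,dt)=q(dp)\,p\,t^{-2}dt$ on slots. Let $\sigma^+$ and $\sigma^-$ be its restrictions to $\{t\ge p\}$ and $\{t<p\}$. Since $\int_w^\infty pt^{-2}dt=p/w$, the $p$-marginal of $\sigma^+$ is $q$, and
\begin{equation}\label{eq:slots}
\sigma^+(p\ge a,\ t<b)=D_q(a,b),\qquad \sigma^+(t\ge b)=K_q(b),\qquad \sigma^-(t\ge b)=E_q(b).
\end{equation}

We first couple $\sigma^+$ with $s$ so that $p\le v\le t$. The masses agree by (I1). Let $A$ be a compact set of slots with $p\le t$, and let $O\subseteq(0,\infty)$ be an open set containing $\Gamma(A)=\bigcup_{(p,t)\in A}[p,t]$. Write $O$ as a countable disjoint union of open intervals $(a_k,b_k)$. Each interval $[p,t]$ with $(p,t)\in A$ lies in one of them. By \eqref{eq:slots} and monotone limits in (I2),
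\[
\sigma^+(A)\le\sum_k\sigma^+(p>a_k,\ t<b_k)\le\sum_k s(a_k,b_k)=s(O).
\]
Outer regularity gives $\sigma^+(A)\le s(\Gamma(A))$, so Theorem~\ref{thm:strassen} provides the coupling.

Next we place the remaining buyers $\nu=\mu-s$. Suppose $\nu\ne0$, since otherwise there is nothing to do. Then $q\neq0$ by (I3), and $R(q)<\infty$ because $Q\le S\le G$. Hence $E_q$ is continuous and nonincreasing, with limit $\infty$ at $0$ and limit $0$ at $\infty$. Choose $t_0$ with $E_q(t_0)=|\nu|$. The restriction of $\sigma^-$ to $\{t\ge t_0\}$ has mass $|\nu|$. Its $t$-marginal has tail $\min\{E_q,|\nu|\}$, which dominates the tail of $\nu$ by (I3). The quantile coupling of $t$ and $v$, extended by the conditional law of $p$ given $t$, couples this restriction with $\nu$ so that $v\le t<p$.

Add the two couplings, and let $\pi$ be the $(v,p)$-marginal of the sum. Its $v$-marginal is $\mu$. Exactly the buyers of the first coupling purchase, so the sales and served measures are $q$ and $s$. Finally, $v\le t$ almost everywhere and the slot marginal is at most $\sigma$. Therefore
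\[
\pi(v\ge w,\ p\in B)\le\sigma(t\ge w,\ p\in B)=\frac1w\int_Bp\,q(dp),
\]
which is \eqref{eq:obey}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sales}: The Two Extreme Allocations}

The sales measure of an obedient scheme satisfies \eqref{eq:cap} by (I1) and (I2). It satisfies $R(q)\ge\Ru$ by \eqref{eq:obey} with $B=(0,\infty)$.

Conversely, fix $q$ with these two properties, and drop the subscript $q$. Then $\Delta\ge0$. Call a function $N:(0,\infty)\to[0,\infty)$ \emph{admissible} if
\begin{enumerate}
\item[(N1)] $N$ is nonincreasing and $N(0+)=|\mu|-|q|$;
\item[(N2)] $N(a)\le N(b)+\Delta(a,b)$ for all $a<b$;
\item[(N3)] $N\le E$.
\end{enumerate}
If $s$ satisfies (I1)--(I3), then $G-S$ is admissible. In the other direction, let $N$ be admissible. By (N2), $G-N$ is nonincreasing. The two nonincreasing functions $N$ and $G-N$ have a left-continuous sum, so both are left-continuous. Both vanish at infinity by (N3). They are thus the tails of two measures with sum $\mu$, and the measure with tail $G-N$ satisfies (I1)--(I3). By Lemma~\ref{lem:pairs}, the next two lemmas complete the proof of Theorem~\ref{thm:sales}; intermediate consumer surpluses are obtained by mixing the two extreme schemes.

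\begin{lemma}
$\Nlo$ is the least admissible function.
\end{lemma}

\begin{proof}
If $N$ is admissible and $b\ge v$, then $N(v)\ge N(b)\ge G(b)-K(b)$, because $S\le K$ in Lemma~\ref{lem:pairs}. So $N\ge\Nlo$. It remains to check that $\Nlo$ is admissible.

It is nonincreasing by definition. Its limit at $0$ is $|\mu|-|q|$, by \eqref{eq:limits} and because $G(b)-K(b)\to|\mu|-|q|$ as $b\to0$. This is (N1). For $b\ge v$, the bound $R(q)\ge\Ru$ gives
\[
G(b)-K(b)\le R(q)/b-K(b)=E(b)\le E(v),
\]
which proves (N3).

For (N2), let $a\le c<b$. By \eqref{eq:slots},
\begin{align*}
\Delta(a,b)\ge\Delta(a,b)-\Delta(a,c)&=\mu[c,b)-\sigma^+(p\ge a,\ c\le t<b)\\
&\ge\mu[c,b)-\sigma^+(c\le t<b)=\big(G(c)-K(c)\big)-\big(G(b)-K(b)\big).
\end{align*}
Hence $G(c)-K(c)\le\Nlo(b)+\Delta(a,b)$. The same bound is trivial for $c\ge b$, and its right side is nonnegative. Taking the supremum over $c\ge a$ gives (N2).
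\end{proof}

\begin{lemma}
$\Nhi$ is the greatest admissible function.
\end{lemma}

\begin{proof}
If $N$ is admissible, $a\le v$ and $b\ge a$, then $N(v)\le N(a)\le\Delta(a,b)+E(b)$. So $N\le\Nhi$, and in particular $\Nlo\le\Nhi$.

The function $\Nhi$ is nonincreasing by definition. Taking $a=b=v$ gives (N3). Letting $b\to\infty$ and then $a\to0$ gives $\Nhi\le|\mu|-|q|$. Together with $\Nhi\ge\Nlo$, this proves (N1).

For (N2), fix $a<b$ and a pair $(a',b')$ allowed in the infimum defining $\Nhi(b)$, so that $a'\le b$ and $b'\ge a'$. We show that
\[
\Nhi(a)\le\Delta(a,b)+\Delta(a',b')+E(b').
\]
If $a'\le a$, the pair $(a',b')$ is allowed for $\Nhi(a)$. If $b'\le b$, use the pair $(a,b)$ and $E(b)\le E(b')$. In the remaining case, $a<a'\le b<b'$, and
\[
\Delta(a,b)+\Delta(a',b')-\Delta(a,b')-\Delta(a',b)=\int_{[a,a')}p\Big(\frac1b-\frac1{b'}\Big)q(dp)\ge0 .
\]
Since $\Delta(a',b)\ge0$, the pair $(a,b')$ gives the bound.
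\end{proof}

\subsection{Producer-Surplus-Maximizing Market Scheme}\label{app:top}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
By \eqref{eq:tails}, the capacity condition reads
\begin{equation}\label{eq:mono}
(b-a)\,Q(a)\le b\,\mu[a,b)+\int_a^bQ(t)\,dt .
\end{equation}
The right side is increasing in $Q$. So the pointwise supremum $\tilde Q$ of the tails of all members of $\cP_F$ also satisfies \eqref{eq:mono}. This supremum is nonincreasing, is at most $G$, and is constant on every open interval disjoint from $F$.

Let $Q^*(a)=\tilde Q(a-)\ge\tilde Q(a)$. This function equals $\tilde Q$ almost everywhere, and it is the tail of a finite measure $q^*$ concentrated on $F$. Applying \eqref{eq:mono} to $\tilde Q$ at $a'$ and letting $a'\uparrow a$ shows that $q^*\in\cP_F$. This proves the first claim.

Now let the market be finite. Moving $a$ and $b$ up to the nearest points of $V\cup\{\infty\}$ keeps $\mu[a,b)$ fixed and does not decrease $D_q(a,b)$. It therefore suffices to impose \eqref{eq:cap} on the pairs $(v_i,v_j)$ with $i<j\le n+1$, where the constraint for $j=n+1$ is $Q(v_i)\le G(v_i)$.

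Let $\hat q$ be the output of \eqref{eq:rec}. Suppose that the constraints with left endpoint $v_{i+1}$ hold. Then all numerators in \eqref{eq:rec} are nonnegative. Hence $\hat q_i\ge0$, and the constraints with left endpoint $v_i$ hold as well. By downward induction, $\hat q\in\cP_F$.

Take any $q\in\cP_F$, and suppose that $Q\le\hat Q$ on $(v_i,\infty)$. If $v_i\notin F$, then $Q(v_i)\le\hat Q(v_i)$ at once. Otherwise, some constraint $(v_i,v_j)$ is tight for $\hat q$. If $j=n+1$, then $\hat Q(v_i)=G(v_i)\ge Q(v_i)$. If $j\le n$, then \eqref{eq:mono} gives $Q(v_i)\le\hat Q(v_i)$. By downward induction, $\hat q=q^*$.
\end{proof}

The same two inductions apply to the recursion with cap $c$ and quota $\theta$. Its output has the greatest tail among the members of $\cP_F$ that are concentrated on $(0,c]$ and satisfy $q(\{c\})\le\theta$.

\subsection{Consumer-Surplus-Maximizing Market Scheme}

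Put $J_q(b)=bK_q(b)=\int_0^bQ$ for $b>0$, and $J_q(0)=0$. This function is concave and nondecreasing, with left derivative $Q$ and limit $R(q)$. Conversely, every bounded, concave, Lipschitz function on $[0,\infty)$ that vanishes at $0$ has this form. The measure $q$ is concentrated on $F$ exactly when $J_q$ is affine on every open interval disjoint from $F$. By \eqref{eq:tails},
\begin{equation}\label{eq:breg}
bD_q(a,b)=(b-a)Q(a)+J_q(a)-J_q(b).
\end{equation}

\begin{lemma}\label{lem:env}
If $q_1,q_2\in\cP_F$ have revenue $y$, then some $q\in\cP_F$ with revenue $y$ satisfies $J_q\ge\max\{J_{q_1},J_{q_2}\}$.
\end{lemma}

\begin{proof}
Let $J$ be the least concave majorant of $M=\max\{J_{q_1},J_{q_2}\}$ on $[0,\infty)$. Since $M(b)\le J(b)\le\min\{y,|\mu|b\}$, we have $J=J_q$ for a finite measure $q$ with revenue $y$.

If the chord of $J$ over an interval lies above $M$ there, then $J$ equals that chord, by minimality. This has two consequences. First, $J$ is affine on every open interval disjoint from $F$, because $M$ is convex there. So $q$ is concentrated on $F$. Second, $J$ is affine near every point at which $J>M$.

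We now check \eqref{eq:cap} for $a<b$. Suppose first that $J(a)=J_{q_i}(a)$ for some $i$. Since $J\ge J_{q_i}$, comparing left derivatives gives $Q(a)\le Q_i(a)$. By \eqref{eq:breg},
\[
D_q(a,b)\le D_{q_i}(a,b)\le\mu[a,b).
\]
Otherwise, let $a'>a$ be the first point after $a$ at which $J=M$, with $a'=\infty$ if there is none. Then $q[a,a')=0$. If $b\le a'$, then $D_q(a,b)=0$. If $b>a'$, then $D_q(a,b)=D_q(a',b)\le\mu[a',b)\le\mu[a,b)$ by the first case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:right}]
The members of $\cP_F$ with revenue $y$ include a multiple of $q^*$. Let $J$ be the pointwise supremum of their functions $J_q$. By Lemma~\ref{lem:env}, we can choose members $q_k$ such that $J_{q_k}$ increases to $J$ at every rational point. All these functions are $|\mu|$-Lipschitz, so the convergence holds everywhere.

The limit $J$ is concave, vanishes at $0$, tends to $y$, and is affine on every open interval disjoint from $F$. Thus $J=J_{q^y}$ for a measure $q^y$ on $F$ with revenue $y$. By concavity, $Q_k(a)\to Q^y(a)$ wherever $J$ is differentiable. So \eqref{eq:breg} gives \eqref{eq:cap} at these points $a$, and left limits give it at all $a$. Uniqueness holds because $J_q$ determines $q$.

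In the finite case, the revenue of the output of \eqref{eq:rec} is continuous in the quota $\theta$. At $\theta=0$, the output is the one for the next lower cap without a quota, or zero if there is no lower cap. For large $\theta$, the quota has no effect. Hence every revenue in $[0,\Rm]$ occurs.

Let $\hat q$ be an output with cap $c$, quota $\theta$ and revenue $y$. Then $J_{\hat q}\le J_{q^y}\le y$ and $J_{\hat q}(c)=y$. So $J_{q^y}(c)=y$, which means that $q^y$ is concentrated on $(0,c]$. Comparing left derivatives at $c$ gives $q^y(\{c\})\le\hat q(\{c\})\le\theta$. By the remark ending Appendix~\ref{app:top}, $Q^y\le\hat Q$. Both tails integrate to $y$, so they coincide.
\end{proof}

\subsection{Social-Welfare-Minimizing Market Scheme and Truncation}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Every measure below $q$ satisfies \eqref{eq:cap}. If its revenue is $y\ge\Ru$, it is the sales measure of an obedient scheme by Theorem~\ref{thm:sales}.

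\emph{Deleting the cheapest sales.} Split the measure $p\,q(dp)$ at a quantile $c$, dividing an atom if necessary. This gives $q=q'+d$, where $q'$ is concentrated on $[c,\infty)$, $d$ is concentrated on $(0,c]$, and $R(q')=y$. We claim that
\begin{equation}\label{eq:low}
G-Q'-\Nhi_{q'}\le G-Q-\Nhi_q\qquad\text{pointwise.}
\end{equation}
The right side has the form $S-Q$, so it is nonnegative. For $v\le c$, the left side is at most $0$, since the served mass is $|q'|=Q'(v)$.

For $v>c$ we have $Q'(v)=Q(v)$, so it suffices to show that $\Nhi_{q'}(v)\ge\Nhi_q(v)$. Note that $\Delta_{q'}\ge\Delta_q\ge0$, and that $E_{q'}=E_q$ on $[c,\infty)$. Take any $a\le v$ and $b\ge a$. If $b\ge v$, then
\[
\Delta_{q'}(a,b)+E_{q'}(b)\ge\Delta_q(a,b)+E_q(b)\ge\Nhi_q(v).
\]
If $b<v$, then the same expression is at least $E_{q'}(v)=E_q(v)\ge\Nhi_q(v)$. This proves \eqref{eq:low}, and integrating gives $\CSlo(q')\le\CSlo(q)$.

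\emph{Deleting the most expensive sales.} With new $c$ and $d$, write $q=q''+d$, where $q''$ is concentrated on $(0,c]$, $d$ is concentrated on $[c,\infty)$, and $R(q'')=y$. Let $m=|d|>0$, and put
\[
H=G-Q-\Nlo_q,\qquad H''=G-Q''-\Nlo_{q''}.
\]
For $b\ge c$ we have $K_{q''}(b)=y/b\ge G(b)$. So $\Nlo_{q''}=0$ on $[c,\infty)$, and $H''=G\ge H$ on $(c,\infty)$.

On $(0,c]$ we have $Q''=Q-m$, and hence
\[
H''-H=m+\Nlo_q-\Nlo_{q''}.
\]
This is nonnegative because $K_{q''}\ge K_q-m$. Moreover, $\Nlo_{q''}$ is the tail of a measure, so it is left-continuous, and it vanishes at $c$. Thus $\Nlo_{q''}<m$ on an interval to the left of $c$, where $H''>H$. Integrating gives $\CShi(q'')>\CShi(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rules}]
Let a compliant scheme with sales $q$ achieve $(x,y)$, and let $\Ru\le y'<y$. Theorems~\ref{thm:sales} and~\ref{thm:trunc} give two obedient schemes with revenue $y'$ and sales at most $q$. One has consumer surplus at most $x$, and the other has consumer surplus greater than $x$. All their mixtures have sales at most $q$ and are therefore compliant. Both claims follow.
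\end{proof}

\subsection{The Surplus Region}

\begin{lemma}\label{lem:compact}
The achievable region is compact.
\end{lemma}

\begin{proof}
Take a sequence of $F$-valid schemes with tails $Q_k\le S_k\le G$. By Helly's selection theorem, along a subsequence these converge, outside a countable set, to the tails $Q$ and $S$ of finite measures $q$ and $s$. The function $Q$ is constant on every open interval disjoint from $F$, so $q$ is concentrated on $F$.

Since $G$ is integrable, \eqref{eq:tails} and dominated convergence carry the following inequalities to the limit, for arguments outside that countable set: (I2), (I3), $s[a,b)\le\mu[a,b)$, and $Q\le S\le K_q$. All terms are left-continuous in their arguments, so the inequalities hold everywhere. The third gives $s\le\mu$. The fourth gives $|s|=|q|$, since $Q(0+)=K_q(0+)=|q|$.

By Lemma~\ref{lem:pairs}, the pair $(q,s)$ comes from an $F$-valid scheme. Its surpluses $\int(S-Q)$ and $\int Q$ are the limits of those along the subsequence.
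\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:sales}, the sales measures of $F$-valid schemes are exactly the members of $\cP_F$ with revenue at least $\Ru$. By Proposition~\ref{prop:top} and scaling, the revenues of the members of $\cP_F$ fill $[0,\Rm]$. This proves the feasibility criterion and identifies the range of $y$.

The region is convex and compact. So its horizontal sections are closed intervals, whose left and right endpoints are continuous and are respectively convex and concave in $y$. By Theorem~\ref{thm:sales}, the left endpoint is $L(y)$, and the right endpoint is the maximum of
\begin{equation}\label{eq:welfare}
\CShi(q)=\int_0^\infty(G-\Nlo_q)-y
\end{equation}
over $q\in\cP_F$ with revenue $y$. Increasing $K_q$ pointwise decreases $\Nlo_q$ pointwise, so this maximum is attained at $q^y$.

Applying Theorem~\ref{thm:trunc} to the sales measures that attain $L$ and $U$ shows that $L$ is nondecreasing and that $U$ is strictly decreasing. Finally, $Q^*\ge Q$ implies $K_{q^*}\ge K_q$ by \eqref{eq:tails}. By \eqref{eq:welfare}, the concave function $y+U(y)$ is therefore maximized at the right endpoint $\Rm$. Hence it is nondecreasing.
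\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
No $F$-valid scheme has welfare above $\SW^{\max}$. We use the repricing step of \citet[App.~A.1.3]{msx}. Given an $F$-valid scheme, offer every unserved buyer whose value lies in $F$ a price equal to that value. Removing unserved buyers from a scheme preserves \eqref{eq:obey}, and the repriced buyers satisfy \eqref{eq:obey} on their own. So the new scheme is $F$-valid, and it has the same consumer surplus.

An unserved buyer has value below $\sup F$. By hypothesis, the new scheme therefore serves almost every buyer with value at least $\inf F$. Thus, whenever $(x,y)$ is achievable, so is $(x,\SW^{\max}-x)$.

Apply this to $x_0=L(\Ru)$ and $x_1=U(\Ru)$, which are the least and the greatest consumer surplus. Since $x_1$ is achievable only at revenue $\Ru$, we get $x_1=\SW^{\max}-\Ru$. The region then contains the three vertices of the triangle
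\[
x\ge x_0,\qquad y\ge\Ru,\qquad x+y\le\SW^{\max},
\]
and it is contained in this triangle. By convexity the two are equal. The top vertex gives $\Rm=\SW^{\max}-x_0$.
\end{proof}

\section{More Discussions on the Characterization}\label{app:more}

\subsection{Necessity of Contiguity}

\begin{proposition}\label{prop:gap}
Let $V$ be finite and let $F\subseteq V$ be non-contiguous. For some market on $V$, the set $F$ is feasible and $L$ is not constant.
\end{proposition}

\begin{proof}
Choose $a<b<c$ with $a,c\in F$ and $b\in V\setminus F$. Put masses $1-a/b$, $a/b$ and $M$ on these values, with $M$ so large that $c$ is an optimal uniform price. Uniform pricing is then $F$-valid, and $L(\Ru)=0$. Offering $a$ to the two lower values and $c$ to the highest is also $F$-valid, with revenue $a+cM$. A scheme with zero consumer surplus sells only to buyers whose values lie in $F$, so it earns at most $a(1-a/b)+cM$. Hence $L(a+cM)>0$.
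\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

\paragraph{The Market.}
Let $\hat L$ have slopes $\kappa_1<\dots<\kappa_m$ on consecutive intervals of lengths $h_1,\dots,h_m$, and put $a_i=1+\kappa_i>1$. Write $\delta=h-z$. As a function of $\delta$, the quantity $z+\hat U(z)$ has slopes $-w_1,\dots,-w_k$, where $0<w_1<\dots<w_k<1$. Let its pieces start at $0=\delta_1<\dots<\delta_k<h$.

Choose $c$ with $w_1c>a_m$, and set $b_j=w_jc$ and $r=hc$. Then
\[
1<a_1<\dots<a_m<b_1<\dots<b_k<c.
\]
Let $F=\{1,c\}$, and define $\mu$ by the following masses.
\begin{itemize}
\item Put $r(1-1/a_1)$ at $1$, put $r/a_1-(h-h_1)$ at $a_1$, and put $h_i$ at $a_i$ for $i\ge2$. These masses are positive because $r/a_1>h$, and they sum to $r$.
\item Put masses at $b_1,\dots,b_k$ so that $\mu[b_j,c)=r/b_j-\delta_j/c$. These numbers are positive and strictly decreasing in $j$.
\item Put mass $M$ at $c$, with $M$ so large that $cM\ge b_kG(1)$. This is possible because $b_k<c$.
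\item Put mass at $1/2$ so that $|\mu|=2(r+cM-h)$. This mass is positive because $r>h$ and $cM>G(1)$.
\end{itemize}
Every uniform price above $1/2$ earns at most $cM$, so $\Ru=r+cM-h$. If a market of total mass one is desired, divide all masses by $|\mu|$ and multiply all values by $|\mu|$; this changes no surplus.

\paragraph{The Sales Measures.}
Write a measure on $F$ as $(q_1,q_c)$. The capacity constraints for $[1,a_1)$ and $[c,\infty)$ give $q_1\le r$ and $q_c\le M$. We also have
\begin{equation}\label{eq:gadget}
\mu[1,b)\ge r(1-1/b)\qquad\text{for }1<b\le c.
\end{equation}
For $b\le a_1$ this follows from the mass at $1$. For $b>a_1$ it follows from $\mu[1,b)\ge r-h=r(1-1/c)$. Together with $G(1)\ge r+M$ and $G(c)=M$, this shows that $(r,M)$ satisfies \eqref{eq:cap}. Hence $\cP_F=[0,r]\times[0,M]$, and $\Rm=r+cM=\Ru+h$. Fix $\delta\in[0,h]$ and $y=\Rm-\delta$.

\paragraph{The Right Side.}
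Moving revenue from price $c$ to price $1$ weakly increases $K_q$ everywhere. So $q^y=(r,M-\delta/c)$. For this measure $q$, and for $b\le c$,
\[
G(b)-K_q(b)=\mu[b,c)-\frac r{\max\{b,1\}}+\frac\delta c .
\]
This is negative on $(b_k,c]$, and $G-K_q$ is also negative beyond $c$. For $j\ge2$, its maximum over $(b_{j-1},b_j]$ is $(\delta-\delta_j)/c$, attained at $b_j$. Its value at $b_1$ is $\delta/c\ge0$. Therefore
\[
\Nlo_q(v)=\begin{cases}
\delta/c+(\text{a term independent of }\delta) & \text{if } v\le b_1,\\
(\delta-\delta_j)^+/c & \text{if } b_{j-1}<v\le b_j,\ j\ge2,\\
0 & \text{if } v>b_k.
\end{cases}
\]
On the $j$-th piece, $\int\Nlo_q$ has derivative $b_j/c=w_j$ with respect to $\delta$. By \eqref{eq:welfare}, $y+U(y)$ has derivative $-w_j$ there, as required.

\paragraph{The Left Side.}
Let $C(t)$ be the integral of $v-1$ over the lowest-valued mass $t$ of buyers with $v\ge1$. An $F$-valid scheme with revenue $y$ has $q_1\ge r-\delta$, so its consumer surplus is at least $C(r-\delta)$.

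To attain this bound, offer price $1$ to that lowest mass $r-\delta$, and offer price $c$ to all other buyers with $v\ge1$. By \eqref{eq:gadget}, the demand of the first segment at any $b\in(1,c]$ is at most $(r/b-\delta)^+\le(r-\delta)/b$. So price $1$ is optimal there. Price $c$ is optimal in the second segment because $cM\ge b_kG(1)$. The total revenue is $y$.

It remains to place the buyers of value $1/2$. Each of the two segments currently has mass at most its revenue, and $|\mu|=2\Ru\le2y$. So these buyers can be divided in such a way that each segment has mass at most twice its revenue. The deviation to price $1/2$ is then unprofitable, and the scheme is $F$-valid.

Hence $L(\Ru+z)=C(r-h+z)$. As $z$ runs from $0$ to $h$, the marginal buyer has value $a_1,\dots,a_m$ on consecutive intervals of lengths $h_1,\dots,h_m$. The slopes are thus $\kappa_1,\dots,\kappa_m$, which completes the proof. \qed

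\subsection{The Lowest Feasible Cap for Uniform Values}

\begin{proposition}\label{prop:uniform}
Let $\mu$ be uniform on $(0,1]$, and let $h^*=e^{-\pi/4}/\sqrt2$. The price set $(0,h]$ is feasible if and only if $h\ge h^*$. For $h=h^*$, the achievable region is the single point $(1/4,1/4)$.
\end{proposition}

\begin{proof}
Here $\Ru=1/4$. Fix $0<h\le h^*$. For $t\in[0,1]$, define
\[
\beta(t)=h\exp\Big(\int_t^1\frac{u\,du}{u^2-2u+2}\Big),\qquad\alpha(t)=t\beta(t).
\]
Then $\beta$ decreases from $\beta(0)=he^{\pi/4}/\sqrt2\le1/2$ to $\beta(1)=h$. Since $\alpha'=2(1-t)\beta/(t^2-2t+2)$, the function $\alpha$ increases from $0$ to $h$. Put $g=\beta\circ\alpha^{-1}$. For $a<h$, we have $g(a)>h$ and $g'(a)=-a/(2(g(a)-a))$.

Let $q$ have tail $Q(a)=2g(a)-a$ on $(0,h]$ and tail $0$ beyond $h$. It consists of an atom of mass $h$ at $h$ and the density $1/(1-p/g(p))$ on $(0,h)$. Differentiating in $a$ and comparing values at $a=h$ shows that $\int_{[a,h]}p\,dq=g(a)^2$.

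We check \eqref{eq:cap}; it is trivial for $a>h$. For $a<b\le h$, the product of $1-p/b$ and the density is at most $1$, so $D_q(a,b)\le b-a$. For $a\le h<b\le1$,
\[
D_q(a,b)=2g(a)-a-g(a)^2/b\le b-a,
\]
with equality at $b=g(a)$ when $a<h$. For $b>1$, we have $D_q(a,b)\le Q(a)\le1-a$. Hence $q\in\cP_{(0,h]}$.

Let $f=Q^*-Q\ge0$, which is bounded and vanishes beyond $h$. For $a<h$, subtract the tight constraint \eqref{eq:mono} for $q$ at $b=g(a)$ from the same constraint for $q^*$. This gives
\[
f(a)\le\frac{h-a}{g(a)-a}\,\sup_{(0,h)}f .
\]
At $a=\alpha(t)$, the fraction equals $(h/\beta(t)-t)/(1-t)$. It is continuous and less than $1$ on $[0,1)$, and it tends to $0$ as $t\to1$ because $\beta'(1)=-h$. Its supremum is therefore less than $1$, which forces $f=0$ on $(0,h)$. Consequently,
\[
\Rm=R(q)=\beta(0)^2=\tfrac12e^{\pi/2}h^2 .
\]
This is less than $1/4$ for $h<h^*$ and equals $1/4$ for $h=h^*$. Theorem~\ref{thm:main} gives the feasibility claim for $h\le h^*$, and enlarging a feasible set keeps it feasible. For $h=h^*$, Corollary~\ref{cor:triangle} with $\SW^{\max}=1/2$ gives the single point $(1/4,1/4)$.
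\end{proof}

\end{document}
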